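# Global sublattice synchronization and exponentially long transients in chaotic networks with delayed couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sublattice synchronization of Bernoulli maps with delayed couplings is analyzed without linearization. For bipartite networks with a sufficiently large slope, and for every delay $\tau\ge2$, it is proved that almost every initial history synchronizes if the sublattice state is linearly stable, and almost none otherwise. The stable region, however, contains two different phases. In one, the synchronization time is at most of order $\tau\ln\tau$. In the other it is exponential in $\tau$, although the transverse Lyapunov exponent per delay time can be arbitrarily negative. Hence the limits of long times and long delays do not commute.

---

Chaotic units which exchange delayed signals can lock without any time shift. Kestler, Kinzel and Kanter [1] found that this may happen separately on the two sublattices of a network. They obtained phase diagrams for rings and chains of Bernoulli maps from the Lyapunov spectra at infinite delay. This analysis has been extended to other patterns [2], to general networks [3,4] and to general cluster states [5].

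All these criteria concern infinitesimal perturbations. But the Bernoulli map is discontinuous, and two close trajectories are torn apart whenever a discontinuity falls between them. Global synchronization has been proved for two maps without delay [6] and argued for undelayed lattices [7]. On the other hand, simulations of extended systems show directed percolation transitions at negative transverse exponents [8,9] and transients which grow exponentially with the size [10]. Simulations also indicate directed percolation in delayed systems [11]. We know of no proof of either global synchronization or such transients for the networks of Ref. [1].

In this Letter both are proved for the deterministic model of Ref. [1],

$$x^j_t=(1-\varepsilon)f(x^j_{t-1})+\varepsilon\Big[\kappa f(x^j_{t-\tau})+(1-\kappa)\sum_kF_{jk}f(x^k_{t-\tau})\Big],$$

where $f(x)=ax \bmod 1$ and $\varepsilon,\kappa\in[0,1]$. The matrix $F$ averages over the neighbors in a connected, undirected, bipartite network of $N\ge3$ units, and $\tau\ge2$. With $y=f(x)$, $\alpha=a(1-\varepsilon)$, $\gamma=a\varepsilon\kappa$ and $b=a\varepsilon(1-\kappa)$, the model reads

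$$y_t=\alpha y_{t-1}+(\gamma+bF)\,y_{t-\tau}\mod 1. \tag{1}$$

Probabilities refer to Lebesgue measure on the initial history $x^j_t$, $-\tau<t\le0$. *Sublattice synchronization* means $y^j_t-y^k_t\to0$ within each sublattice. A *defect* is a time $t\ge1$ at which two units of one sublattice use different branches of $f$. The *synchronization time* $T$ is the supremum of these times.

The results are the following. Constants $C,c>0$ never depend on $\tau$.

**(I)** *Let $a\ge a_0(N)$. If the network is complete bipartite and $\alpha+\gamma<1$, then*

$$P\big(T>e^{C\tau/\delta}\big)\le\delta\qquad\text{for all }0<\delta<1.$$

*Almost every history then synchronizes by sublattices, but not completely. In all other cases sublattice synchronization has probability zero.*

For complete bipartite networks, which include the ring of four and the chain of three units, there are two time scales.

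**(II)** *Let $\alpha+\gamma<1/2$. If $a$ is large enough, then $P(T>C\tau\ln\tau)\le1/\tau$ for all large $\tau$.*

**(III)** *For every $r\in(0,1)$ there is a $\Delta_0>0$ with the following property. Let $\alpha=1-\Delta$ and $\gamma=r\Delta$ with $0<\Delta<\Delta_0$. If $a$ is large enough, then $P(T<e^{c\tau})\le e^{-c\tau}$ for all large $\tau$.*

The thresholds for $\Delta$ and $a$ are locally uniform in the parameters and independent of $\tau$. So (II) and (III) describe open regions of the $(\varepsilon,\kappa)$ plane at fixed slope. We first prove (I), then an estimate for chains of rare events, and with it (II) and (III).

Let us begin with the negative statements of (I). The spectrum of $F$ is real and symmetric about zero. The simple eigenvalues $\pm1$ belong to the vectors which are constant on sublattices. Let $\mu\ge0$ be the largest remaining eigenvalue. It vanishes exactly if $F$ has rank two, that is, for complete bipartite networks. There are finitely many networks of size $N$, so for large $a$ all excluded cases have $\alpha+g\ge1$, where $g=\gamma+b\mu$. Then $1-\alpha\xi-g\xi^\tau$ has a root in $(0,1]$. In particular, the condition in (I) is exactly linear stability.

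Let $d_t$ and $n_t$ be the projections of $y_t$ and $\lfloor ax_t\rfloor$ on a left eigenvector for $\mu$. Then

$$(1-\alpha\xi-g\xi^\tau)\sum_{t\ge1}d_t\xi^t=\alpha d_0\xi+g\sum_{t=1}^{\tau}d_{t-\tau}\xi^t-\sum_{t\ge1}n_t\xi^t .$$

Synchronization implies $d_t\to0$, and $n_t=0$ eventually. The left side then tends to zero at the root, which confines the initial $y$ to countably many hyperplanes. The same argument with the eigenvalue $-1$ excludes complete synchronization in the stable case, since $b-\gamma>1$ gives a root inside the unit disk.

From now on the network is complete bipartite and $\alpha+\gamma<1$, so that $b>a-1$. Choose a reference unit in each sublattice, and let $p_t\in[0,1)^2$ contain their values of $y_t$. Let $u^j_t$ be $y^j_t$ minus its reference value. Define

$$\zeta_t=\alpha p_{t-1}+Qp_{t-\tau}+b\bar u_{t-\tau},\qquad Q=\begin{pmatrix}\gamma&b\\ b&\gamma\end{pmatrix},\qquad v^j_t=\alpha u^j_{t-1}+\gamma u^j_{t-\tau},$$

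where $\bar u$ contains the means over the opposite sublattices. Then $y^j_t=\zeta^j_t+v^j_t \bmod 1$, with $\zeta^j$ the component for the sublattice of $j$. We call the lines $\zeta^j+v^j_t\in\mathbb Z$ *cuts*. Except at defects, $u^j_t=v^j_t$. Hence $k$ delay times without defects give $|u|\le\Lambda^k$, where $\Lambda=\max(\alpha+\gamma,1/2)$, and $T<\infty$ implies synchronization.

Since $Q$ expands strongly, $p_t$ is usually almost uniform. To make this precise we use a local version of the growth lemmas of hyperbolic dynamics [12]. Fix a power of two $\ell\in(b^{-1/2}/2,b^{-1/2}]$. A square of *depth* $h\ge0$ is a dyadic square of side $\ell_h=\ell2^{-h}$. We construct increasing $\sigma$-fields $\mathcal F_t$ which determine all $u_s$, $s\le t$, and squares $I_s$, $t-\tau<s\le t$. Given $\mathcal F_t$, these $p_s$ will be independent and uniform on $I_s$.

The initial $y^j_s$ have a density, at most 2, which is constant apart from jumps at $0$, $a\bmod1$ and $1$. Let $\mathcal F_0$ reveal the initial $u$ and, for each $s\le0$, a square around $p_s$. Its depth $h_s$ is the least one for which all $y^j_s$ stay at least one side length away from these jumps.

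Given $\mathcal F_{t-1}$, the pair $(p_{t-1},\zeta_t)$ is uniform on a parallelepiped, independently of the other variables which are retained. Take the squares of depth $h$ around $p_{t-1}$ and $\zeta_t$, and intersect the first with $I_{t-1}$. Let $h_t$ be the least $h$ such that their product lies in the parallelepiped and the second square has distance at least $\ell_h$ from all cuts. This rule partitions the parallelepiped into products, up to a null set. Revealing the product defines $\mathcal F_t$. It refines $I_{t-1}$, determines $u_t$ and $I_t$, and preserves independence and uniformity. By construction,

$$u^j_t\ne v^j_t\quad\Longrightarrow\quad |v^j_t|\ge\ell\,2^{-h_t}. \tag{2}$$

The side $\ell'$ of $I_{t-\tau}$ is at least $\ell2^{-H_t}$, where $H_t=\max(h_{t-\tau},h_{t-\tau+1})$. If $h_t>h$, then either $p_{t-\tau}$ is within $4\ell_h/b$ of the boundary of its square, or $\zeta_t$ is within $2\ell_h$ of a cut. The first event has probability at most $16\ell_h/(b\ell')$. Varying one component of $p_{t-\tau}$ moves $\zeta^j_t$ uniformly over a length $b\ell'$, so the second has probability at most $4N\ell_h[1+1/(b\ell')]$. Thus

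$$P(h_t>h\,|\,\mathcal F_{t-1})\le\omega\,2^{H_t-h},\qquad \omega=C_0Nb^{-1/2}, \tag{3}$$

with an absolute constant $C_0$. The independent initial depths obey (3) with $H=0$.

If $H_t=0$, every translate of the parallelogram $QI_{t-\tau}$ contains $(b^2-\gamma^2)\ell^2+O(b\ell)$ lattice points. Increasing $C_0$, we obtain

$$H_t=0\quad\Longrightarrow\quad p_t\text{ has a conditional density in }[1-\omega,1+\omega]. \tag{4}$$

The randomized probability integral transform turns (3) into

$$2^{h_t}\le\max\big(1,\;2^{H_t}\,2\omega/V_t\big), \tag{5}$$

with independent uniform variables $V_t\in(0,1)$. Explicitly, $V_t$ is the conditional probability of a depth larger than the observed one, plus an independent uniform fraction of the conditional probability of the observed one. It follows that

$$E\big(2^{h_t/2}\,|\,\mathcal F_{t-1}\big)\le1+\tfrac14\big(2^{h_{t-\tau}/2}+2^{h_{t-\tau+1}/2}\big),\qquad E\,2^{h_t/2}\le2. \tag{6}$$

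We choose $a_0(N)$ so that this remains true if $\omega$ is replaced by $2N^2\omega$.

Now we can complete the proof of (I). Put $\Phi_t=\sum_{t-\tau<s\le t}2^{h_s/2}\ge\tau$. We claim that

$$P\big(T\le t+C\tau\ln\Phi_t\,\big|\,\mathcal F_t\big)\ge e^{-C\Phi_t}. \tag{7}$$

Divide the future into rows of length $\tau$, and require $h\le c_k$ in row $k$. The caps $c_k$ start from the largest present depth, which is at most $2\log_2\Phi_t$, and fall by one per row to zero. They stay at zero for $k_1$ further rows, where $\Lambda^{k_1}<\ell$. In the $k$th row after these, the cap is $\lfloor k\log_2(1/\Lambda)\rfloor$.

During the $k_1$ middle rows we also require that $0$ lies in a largest gap between the points $\zeta^j+v^j \bmod 1$ of each sublattice. Reduction modulo one then does not increase their spread, so afterwards $|u|\le\Lambda^{k_1}$. By (2), the growing caps exclude all later defects.

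By (3) and (4), each middle step succeeds with conditional probability at least $1/(2N^2)$. Since $H\le c_k+1$, any other step fails with probability at most $2\omega\min(1,2^{(H-c_k)/2})$.

Let $E'$ refer to the process in which every step is conditioned to succeed. It obeys (3) with $2N^2\omega$. Summing (6) over a row gives $E'\Phi_{s+\tau}\le\frac43\tau+\frac23E'\Phi_s$, so $E'\Phi\le4\Phi_t$ in all rows. The probability that all steps succeed is $E'\prod_s\pi_s$, where $\pi_s$ are the conditional success probabilities. Since $\sum_k2^{-c_k/2}\le C$, we have $-E'\sum_s\ln\pi_s\le C\Phi_t$. Jensen's inequality gives (7).

Equations (2) and (6) also give, for any $G$ given consecutive rows,

$$P(\text{no defect in these rows, but a later one})\le\sum_{k\ge1}2\tau\big(\Lambda^{G+k}/\ell\big)^{1/2}\le C\tau\Lambda^{G/2}. \tag{8}$$

Suppose $P(T>t_1)>\delta$, and choose $G=O(\ln(\tau/\delta))$ so that (8) is below $\delta/4$. For $G\tau\le t\le t_1$, with probability at least $\delta/2$ the last $G$ rows contain a defect and $\Phi_t\le8\tau/\delta$. By (7),

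$$P\big(|T-t|\le C\tau\ln(\tau/\delta)\big)\ge\tfrac\delta2\,e^{-C\tau/\delta}.$$

Summing over disjoint windows yields $t_1<e^{C'\tau/\delta}$. This proves (I).

To find the time scales we use the space-time picture of delayed systems [13]. A point $z\in\mathbb Z^2$ represents the time $z_1+\tau z_2$, and distances are taken in the maximum norm. A time with $h_t\ge1$ is an *error*. A step $z\to z'$ is *exceptional* if both ends lie within distance $K(h_t+\ln b)$ of one point which represents an error $t$. The following *chain estimate* shows that such steps are harmless.

*Fix $K\ge1$ and $\theta,q\in(0,1)$, and put $c_*=(1-\theta)/[20(K+2)]$. Let $L$ be linear with $|L(z)|\le c_*|z|$, and let $0<D\le|L(\tau,-1)|/4$. Consider a family of chains $z_0,\dots,z_k$ from a fixed point, with $L(z_k-z_0)\ge D$ and $|L(z_i-z_0)|\le D$ for $i<k$. To each step attach the event that it is "ordinary". Suppose that any given steps of one chain are all ordinary with probability at most $\prod g(z'-z)$, where $\sum_zg(z)^\theta e^{L(z)}\le q$. Then, for $b\ge b_0(K,\theta,q,N)$,*

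$$P(\text{some chain has only ordinary or exceptional steps})\le\frac{2e^{-D}}{1-q}. \tag{9}$$

For the proof, iterate (5) from an error $t$. This gives a backward path of $n'\ge1$ times, starting at $t$ and with steps $\tau$ or $\tau-1$, along which $\prod2\omega/V\ge2^{n-n'}$, where $n=n'+h_t$. Let $\mathcal E(t,n)$ be the event that a path with this inequality exists for some $n'<n$. It depends only on the $V$ in the ball of radius $n$ around $t$. Taking the moment of order $1/2$,

$$P\big(\mathcal E(t,n)\big)\le\sum_{n'\ge1}2^{n'-1}\big(2\sqrt{2\omega}\big)^{n'}2^{-(n-n')/2}\le8\sqrt\omega\,2^{-n/2}.$$

Each exceptional step of a chain supplies such a ball. Select, in order of decreasing radius, balls which are disjoint as sets of times. Their events are independent. Each exceptional step can be assigned to a selected ball whose center is within $R_n=(K+2)(n+\ln b)$ of both its ends.

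Follow the chain to its first exceptional step. Replace everything up to and including the last step assigned to the same ball by one jump, and continue. Each ball is used at most once.

A jump increases $L$ by at most $4c_*R_n$. This is clear if both ends are near the same representative of the center. Otherwise $4D\le|L(\tau,-1)|\le2D+2c_*R_n$, and the increase is at most $2D+2c_*R_n\le4c_*R_n$. Inside the strip $|L(z-z_0)|\le D$ a point is determined by its time. So there are at most $(2R_n+1)^4$ choices for the center and the end of a jump.

The probability of a reduced chain is at most $\prod g^\theta\prod P(\mathcal E)^{1-\theta}$. The left side of (9) is therefore at most $e^{-D}\sum_k(q+q')^k$, where

$$q'=\sum_n(2R_n+1)^4\,(be^n)^{(1-\theta)/5}\big(8\sqrt\omega\,2^{-n/2}\big)^{1-\theta}.$$

Since $\sqrt\omega\propto b^{-1/4}$, we have $q'\to0$ as $b\to\infty$, and (9) follows.

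The fast phase (II) is a first application. Fix a unit and $\lambda\in(2(\alpha+\gamma),1)$. Call *sources* the initial times and the times with $u_t\ne v_t$ and $H_t\ge1$. Put $X_t=|u_t/v_t|$ if $t\ge1$, $H_t=0$ and $v_t\ne0$, and $X_t=1$ otherwise. By (4), $E(X_t|\mathcal F_{t-1})\le2+\omega$. Expanding the recursion back to the sources gives

$$|v_z|\le\sum_{\text{sources }z'}\Gamma(z',z).$$

Here $\Gamma$ sums, over the directed lattice paths from $z'$ to $z$, the products of the weights $\alpha,\gamma$ and of the intermediate $X$. If these paths have $d$ steps, the mean of $\Gamma$, given the past at $z'$, is at most $\lambda^d$ for large $b$.

Only $d+1$ points precede $z$ by $d$ steps. So by (2) there is a $K=K(\lambda)\ge1$ such that every defect $z$ of our unit is preceded by a source of one of two kinds. Either $d<K(h_z+\ln b)$, or $d\ge\ln b$ and $\Gamma\ge\lambda^{d/2}$. Repeating this leads back to the initial history.

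Steps of the second kind are called ordinary. They occupy disjoint time intervals, so we may take $g=\lambda^{d/2}$ for $d\ge\ln b$ and $g=0$ otherwise. Steps of the first kind are exceptional, after increasing $K$, if they start at a source or an error. Only the first step can be neither. It then has bounded length and is omitted.

Use (9) with $\theta=q=1/2$ and $L=-c(z_1+z_2)$, for small $c$. A defect at a given time $t>G\tau$ has probability at most $Ce^{-cG}$ if $G\le\tau/5$. Taking $G$ to be a large multiple of $\ln\tau$, we exclude defects in $(G\tau,2G\tau]$, and (8) excludes later ones. This proves (II).

A second application, needed for (III), shows that a row forgets its left end. Choose $\alpha_1<1$ and $\rho<1/2$ with $\alpha(1-\rho)<\rho\alpha_1$, and put $\rho_k=\rho\alpha_1^k$. For a given unit, let $e_t$ be the smallest distance of $y_t$ from the integers which is compatible with $\mathcal F_t$. The true distance lies between $e_t$ and $e_t+\min(e_t,\ell)$. Call $t$ a *merging time* if $e_{t+k}\ge\rho_k$ for all $k\ge0$. For large $b$,

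$$P(\text{no merging time among }d\text{ given consecutive times})\le Ce^{-cd},\qquad d\le\tau/4. \tag{10}$$

Indeed, step from $t$ to $t+k+1$, where $k$ is the first index which violates the condition. From $\ell2^{-h_{t+k}}\le e_{t+k}<\rho_k$ we get $k=O(h_{t+k}+\ln b)$, with a constant depending only on $\alpha_1$. So the step is exceptional unless $H=0$ along it, in which case we call it ordinary. By (4) we may take

$$g=(1+\omega)^{k+1}\,2\big[\rho_k+\min(\rho_k,\ell)\big]\prod_{i<k}(1-2\rho_i).$$

These weights decay exponentially, uniformly for large $b$. Their sum tends to $1-\prod_i(1-2\rho_i)<1$ as $b\to\infty$. So (9) applies with $\theta$ close to one and $L=cz_1$, which gives (10).

Now consider a slab of a fixed number $R$ of rows, each of length $\tau$, following a given top row. Define the *decoupled solution* by the recursion (1) with the same top row, but with zero as the left neighbor of each row. In row $i$, use (10) with $d=\lfloor\tau/(5R)\rfloor$ to find merging times for all units between the positions $(2i-2)d$ and $(2i-1)d$.

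Then $k\ge1$ steps after a merging time, the true and decoupled values differ by less than $\rho_k$. This follows by induction over rows and steps. At the merging time they differ by at most $1-\rho$, and the preceding row contributes at most $a\alpha_1^{d+k}$ at step $k$. Because $\alpha(1-\rho)<\rho\alpha_1$, the difference before reduction modulo one stays below $\rho_k$ when $\tau$ is large. So both solutions use the same branch.

Hence, with probability $1-Ce^{-c\tau}$, the two solutions differ by at most $e^{-c\tau}$ in the right half of the slab. Only the merging conditions up to the end of each row were used. We call the event that these hold the *merging event* of the slab.

We turn to the mechanism behind (III). From now on one unit, different from the reference units, is fixed and its index is suppressed. If the $p_t$ were exactly uniform, then $u$ would be drawn from $v$ by the rule

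$$P(u=v+k)=\max(0,1-|v+k|),\qquad k\in\mathbb Z. \tag{11}$$

Related stochastic rules were simulated in Ref. [9]. The rule (11) has mean zero and variance $w(v)$, where $w$ is the periodic extension of $x(1-x)$ from $[0,1]$.

Consider this *ideal process* on a rectangle with rows $1\le n\le3m+1$ and positions $1\le s\le B$, so that $v_{n,s}=\alpha u_{n,s-1}+\gamma u_{n-1,s}$. The top and left boundary values in $(-1,1)$ are arbitrary. A *window* consists of $m$ consecutive rows $n\ge2$, and its *mass* at position $s$ is

$$S=\sum_n\chi(\alpha u_{n,s}),\qquad\chi(x)=\max(0,-\cos2\pi x)^4 .$$

We will prove the following *block estimate*.

*Given $r\in(0,1)$ and $\eta>0$, there is a $\Theta$ such that the following holds for all large $m$, all sufficiently small $\Delta$ (depending on $m$), and $B=\lceil\Theta/\Delta^2\rceil$. If a source window has mass at least $\sqrt m/2$ at $s=0$, then any given target window in later rows has mass at least $2\sqrt m$ at $s=B$, with probability at least $1-\eta$. No source window is needed if the top row consists of independent centered variables of variance at least $1/10$.*

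In its proof, $\Delta^2s$ is called time. Constants depend only on $r$, except that remainders which vanish with $\Delta$ may depend on $m$. The phases $\psi_{n,s}=\alpha u_{n,s}\bmod1$ obey

$$\psi_{n,s}=\psi_{n,s-1}+\Delta\,(ru_{n-1,s}-u_{n,s})\mod1 .$$

Given the earlier positions, the $u_{n,s}$ with $n\ge1$ are centered and uncorrelated. So a $C^3$ function $U$ of the phases in rows $n\ge2$ has mean increment

$$\frac{\Delta^2}{2}\sum_nw(\psi_n)\,(\partial_n-r\partial_{n+1})^2U+O(\Delta^3). \tag{12}$$

First, a large mass is not lost quickly. We have $w\le1/4$, $\chi''\ge-16\pi^2\chi$ and $\chi'^2\le64\pi^2\chi$. By (12), $e^{-C_1\Delta^2s}/S$ is a supermartingale while $S\ge1$, with an absolute constant $C_1$. Therefore

$$P(\text{the mass falls from }S_0\text{ below }S_1\text{ within time }\Theta)\le e^{C_1\Theta}S_1/S_0,\qquad S_1\ge1. \tag{13}$$

Second, a single row excites later rows within a time which does not depend on their distance. Suppose that a *seed* row $n_0\ge2$ has $\chi>0$ at $s=0$, so that $w\ge3/16$. The function $w(x)+x^2$ is convex, and the increments of $\psi$ have variance at most $\Delta^2/2$. Hence $Eu_{n_0,s}^2\ge1/10$ for $1\le s\le s_1=\lfloor1/(8\Delta^2)\rfloor$. A random top row has this property by assumption, and serves as a seed with $n_0=0$.

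Write $\mathrm e(x)=e^{2\pi ix}$. Poisson summation of (11) gives

$$E\big(\mathrm e(\xi u)\,|\,v\big)=\sum_{k\in\mathbb Z}\frac{\sin^2\pi(k-\xi)}{\pi^2(k-\xi)^2}\,\mathrm e(kv). \tag{14}$$

The coefficients are nonnegative and sum to one. They define a dual process, in the sense familiar from interacting particle systems [14].

Fix a row $n_1>n_0$. Start with $k_{n_1,s_1}=J$, a positive integer, and put $k=0$ for $n>n_1$ or $s>s_1$. Going backward, draw the other $k_{n,s}$ from the coefficients of (14) with $\xi=\alpha k_{n,s+1}+\gamma k_{n+1,s}$. Conditioning on the rows up to $n_0$ and applying (14) at every later site gives

$$E\,\mathrm e(Ju_{n_1,s_1})=E\,\mathrm e\Big(\alpha\sum_{n>n_0}k_{n,1}u_{n,0}+\sum_{s=1}^{s_1}\varphi_su_{n_0,s}\Big),\qquad\varphi_s=\gamma k_{n_0+1,s}. \tag{15}$$

On the right, the dual process is independent of $u$.

Number the dual rows $i=1,\dots,M$ from $n_1$ to $n_0+1$, and put $k_0=0$ and $d_i=k_i-rk_{i-1}$. On bounded sets, $k_i$ jumps by $j\ne0$ with probability $\Delta^2d_i^2j^{-2}[1+O(\Delta)]$ per position. Consider the continuous-time chain with these rates, $d_i^2/j^2$.

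This chain does not explode. Between the jumps of $k_{i-1}$, the jumps of $k_i$ follow a random walk with step law proportional to $j^{-2}$. Its characteristic function has $1-\phi(x)\asymp|x|$ near zero, so $\int dx/(1-\phi)$ diverges and the walk is recurrent by the Chung–Fuchs criterion [15]. Induction over $i$ gives finitely many jumps in finite time. Truncating to bounded sets, we conclude that the dual converges in law to this chain as $\Delta\to0$.

The essential fact is that $J$ can be chosen *independently of $M$* such that, starting from $(J,0,\dots,0)$,

$$P\Big(\int_0^{1/8}k_M^2\,dt>2\Big)\ge\frac34 . \tag{16}$$

To see this, put $R^2=1+\sum k_i^2$, $x_i=k_i/R$, $\beta_i=\sqrt{1-x_i^2}$ and $W=R^{-2\nu}$, with $0<\nu\le1/4$. The generator $\mathcal L$ of the chain gives

$$\mathcal LW=R^{-2\nu-1}\sum_id_i^2\,\frac1R\sum_{j\ge1}Y(x_i,j/R),$$

$$Y(x,y)=\frac{(1+2xy+y^2)^{-\nu}+(1-2xy+y^2)^{-\nu}-2}{y^2}.$$

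The function $Y$ is uniformly smooth for $y\le1/2$. Each power in it is unimodal in $y$ and at most $\beta_i^{-2\nu}\le R^{2\nu}$. Its total variation is therefore $O(R^{2\nu})$, and the Riemann sum differs from the integral by $O(R^{2\nu-1})$. Expanding in $\nu$, uniformly in $|x|\le1$,

$$\int_0^\infty Y\,dy=-\nu\int_0^\infty\frac{\ln[(1+y^2)^2-4x^2y^2]}{y^2}\,dy+O(\nu^2)=-2\pi\nu\beta+O(\nu^2).$$

Here the argument of the logarithm factors into $1+(\beta\pm ix)^2y^2$, and the two factors contribute $\pi(\beta\pm ix)$. The remainder is integrable because $1\pm2xy+y^2\ge(y-|x|)^2$.

Next, $\sum_id_i^2\le4R^2$, while for $R\ge2$

$$\sum_{i=1}^Md_i^2\beta_i+k_M^2\ge cR^2 .$$

If all $\beta_i\ge r/4$, this follows from $\sum d_i^2\ge(1-r)^2\sum k_i^2$. Otherwise one coordinate has $|k_i|>0.9R$ and all others are smaller than $rR/4$. Then either $i=M$, or $|d_{i+1}|\ge rR/2$ and $\beta_{i+1}\ge0.9$.

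Choosing first $\nu$ small and then $R_0$ large, we obtain

$$\mathcal LW-k_M^2W\le-c'\qquad\text{for }R\ge R_0 .$$

With $A_t=\int_0^tk_M^2$, the process $e^{-A_t}W+c'\int_0^te^{-A}$ is thus a nonnegative supermartingale until $R<R_0$. Whether or not this happens before time $1/8$, its stopped value is at least $e^{-A_{1/8}}\min(R_0^{-2\nu},c'/8)$. Its initial value is below $J^{-2\nu}$. This proves (16).

Now fix a small $\sigma\le r$. By (16), for small $\Delta$ the dual path satisfies $\sum\varphi_s^2\ge r^2$ and $\max|\varphi_s|\le\sigma$ with probability at least $1/2$. For such a path take a final stretch of positions with $\sigma^2\le\sum\varphi_s^2\le2\sigma^2$, and let $Z=\sum\varphi_su_{n_0,s}$ over this stretch. It is a sum of bounded martingale differences, so $EZ^2\ge\sigma^2/10$ and $EZ^4\le C\sigma^4$.

For any centered $Z$ with an independent copy $Z'$,

$$1-|E\,\mathrm e(Z)|\ge\tfrac12E[1-\cos2\pi(Z-Z')]\ge2\pi^2EZ^2-CEZ^4 .$$

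Apply this conditionally on the seed before the stretch, and then average. The other dual paths contribute nonnegative terms to $1-\cos$. So for small $\sigma$, Eq. (15) yields

$$E\,[1-\cos2\pi Ju_{n_1,s_1}]\ge\sigma^2/2\qquad\text{for all }n_1>n_0. \tag{17}$$

Third, this excitation produces mass. Let $U$ be smooth and periodic, equal to $x^2$ on $[-1/3,1/3]$, and positive off the integers. By (17), $EU(\psi_{n_1,s_1})\ge U_0>0$, independently of $m$.

On $[-1/3,1/3]$ we have $w\ge U$, and on the rest of the circle $\chi\ge1/16$. So by (12) the mean increment of $U$ is at least $\Delta^2[U-C_2\chi-O(\Delta)]$. As long as the target window has $ES\le mU_0/(4C_2)$, the mean of $U$ over this window grows exponentially. Since $U$ is bounded, this condition fails before a time $t_2$ independent of $m$. As $S\le m$, there is a $\pi_0>0$, also independent of $m$, such that the target mass reaches $\pi_0m$ before $t_2$ with probability at least $\pi_0$.

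Such a trial can be repeated as long as the source mass is positive. Choose $\Theta$ to contain $k$ trials, where $(1-\pi_0)^k\le\eta/3$. For large $m$, (13) bounds by $\eta/3$ the probability that the source mass falls below one. It gives the same bound for the target mass to fall from $\pi_0m$ below $2\sqrt m$. This proves the block estimate.

It remains to transfer this to the deterministic network. We use the contour argument of oriented percolation [16], which has also been applied to specially constructed map lattices [17]. Choose $\eta$ with

$$2e^{-2}+2e^{2}(2\eta)^{1/16}\le1/2. \tag{18}$$

Then choose an even $m\ge1200$, then $\Delta$ so small that also $B\ge1200$, then $b$, and finally $\tau$.

In $\mathbb Z^2$ the initial history occupies $z_2=0$, $-\tau<z_1\le0$. For $i\ge0$, call the site $(j,i)$ *active* if the rows $im+2,\dots,im+m+1$ have mass at least $\sqrt m$ at $z_1=jB$. Sites with $i<0$ are active by convention. The parents of $(j,i)$ are $(j-1,i-1)$ and $(j-1,i-2)$. An inactive site with an active parent is *closed*. We use only the strip

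$$-2\tau/B\le L\le-\tau/B,\qquad L(z)=6z_1/B-4z_2/m,$$

with its sides rounded to even values of $L$, and with $(j,i)$ placed at $z=(jB,im)$.

The rectangle of $(j,i)$ covers the positions $(j-1)B<z_1\le jB$. It extends from the top row $\max(i-2,0)\,m$ to the row $im+m+1$. For each $i$, embed these rectangles in a slab whose left end lies about $2\tau/3$ to the left of the strip. For $i\le2$ take the left end at $z_1=-\tau$. Call a closed site *ordinary* if the merging event of its slab holds and its top row has no error at the positions $(j-1)B<z_1\le jB+1$. We claim that

$$P(k\text{ given sites are closed and ordinary})\le(2\eta)^{k/4}. \tag{19}$$

Consider one slab with $i\ge2$, and condition on $\mathcal F_t$ at the end of its top row. The top values of $p$ are then independent. At an ordinary closed site, the decoupled solution has a source mass at least $\sqrt m/2$ and a target mass below $2\sqrt m$.

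Reveal the top values from left to right. When a rectangle is reached, its left boundary in the decoupled solution is known. Its top values are still independent and uniform on squares of depth zero. Run the construction of squares inside this rectangle, row by row. By (3) and (4), its $u$ can be coupled to the ideal process with failure probability at most $2\omega B(3m+1)$, which is below $\eta$ for large $b$. So each given site costs a conditional factor $2\eta$.

For $i=0,1$ we also reveal the initial $u$ from left to right, and use the last sentence of the block estimate. These $u$ are independent and centered, with variance close to $1/6$. Finally, at least $k/4$ of the sites have the same $i$ modulo 4. Their slabs follow one another in time, and the events of one are determined at the end of the top row of the next. Successive conditioning proves (19).

In the coordinates $(\xi,j)$, with $\xi=3j-2i$, the parents of a site are $(\xi\pm1,j-1)$, and $L=2\xi$. Tile the strip by the diamonds with corners $(\xi\pm1,j)$ and $(\xi,j\pm1)$. Suppose that two successive levels $j_*,j_*+1$ contain no active site. All diamonds with very negative $j$ are active. So the boundary of the active set contains a path which crosses the strip from left to right, repeats no edge, and has active diamonds on its right-hand side. There are $O(j_*+\tau)$ possible starting points.

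Each of the two kinds of rightward edges separates an active parent from a closed child, and each closed site serves at most two such edges. If $\ln b\ge2B+5m$, the edge is exceptional unless this site is ordinary. By (19) we may take $g=(2\eta)^{1/8}$ for rightward edges. Leftward edges are always counted as ordinary, with $g=1$. By (18), the chain estimate applies with $K=1$ and $\theta=q=1/2$. Including the failures of merging events,

$$P(\text{no active site at levels }j_*,j_*+1)\le C(j_*+\tau)\,e^{-c\tau}.$$

Take $j_*=\lfloor e^{c\tau/2}\rfloor$. An active site at these levels gives $|u_t|>1/4$ at an exponentially large time $t$. This requires a defect within a bounded number of delay times before $t$. The proof of (III) is complete. All estimates above are uniform for $(r,\Delta)$, or $(\alpha,\gamma)$, in compact subsets of the stated regions.

Consequently, at large slope the linear phase diagram is the exact global one if $t\to\infty$ is taken at fixed delay. It is not the diagram seen on any subexponential time scale as $\tau\to\infty$. In the region (III), the bounds (I) and (III) show that $\ln T$ is of order $\tau$. There the transverse exponent calculated in Ref. [1] satisfies

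$$\tau\lambda_\perp\to\ln\frac{\gamma}{1-\alpha}=\ln r .$$

Since $r$ may be arbitrarily small, no fixed amount of linear contraction per delay time guarantees fast synchronization.

The thresholds for the slope have not been optimized, and the one in (III) is extremely large. In particular, the value $a=1.5$ used for the figures of Ref. [1] is not covered. The boundary between the fast and slow phases also remains open, although (II) excludes the slow phase from $\alpha+\gamma<1/2$ at large slope. The chain of three units has been realized with semiconductor lasers [18]. The transients found here rely on the discontinuity of the map and on self-feedback, and we make no claim that they occur in such experiments.

---

[1] J. Kestler, W. Kinzel, and I. Kanter, *Sublattice synchronization of chaotic networks with delayed couplings*, Phys. Rev. E **76**, 035202 (2007).

[2] J. Kestler, E. Kopelowitz, I. Kanter, and W. Kinzel, *Patterns of chaos synchronization*, arXiv:0801.0488.

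[3] V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).

[4] A. Englert, S. Heiligenthal, W. Kinzel, and I. Kanter, arXiv:1101.3956; S. Heiligenthal et al., arXiv:1109.0878.

[5] T. Dahms, J. Lehnert, and E. Schöll, arXiv:1203.4916.

[6] G. Keller, M. Künzle, and T. Nowicki, Physica D **59**, 39 (1992); J. Zhang and Y. Wang, arXiv:2507.14646.

[7] R. F. Pereira et al., arXiv:0809.0294.

[8] L. Baroni, R. Livi, and A. Torcini, Phys. Rev. E **63**, 036226 (2001); V. Ahlers and A. Pikovsky, Phys. Rev. Lett. **88**, 254101 (2002).

[9] F. Ginelli, R. Livi, A. Politi, and A. Torcini, arXiv:cond-mat/0212454.

[10] M. Cencini and A. Torcini, arXiv:nlin/0504013; for a review see A. Politi and A. Torcini, *Stable chaos*, arXiv:0902.2545.

[11] I. G. Szendro and J. M. López, arXiv:cond-mat/0503704.

[12] N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006).

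[13] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

[14] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[15] K. L. Chung and W. H. J. Fuchs, Mem. Amer. Math. Soc. **6** (1951).

[16] R. Durrett, Ann. Probab. **12**, 999 (1984).

[17] G. Gielis and R. S. MacKay, Nonlinearity **13**, 867 (2000); A. de Maere, arXiv:0906.3017.

[18] I. Fischer et al., Phys. Rev. Lett. **97**, 123902 (2006).
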